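\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{fact}[equation]{Fact}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\zz}{\mathbf{z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}

\title{Positively expansive maps of contractible polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trees and balls admit no positively expansive maps. We show that contractibility is not the reason: in every dimension at least five there is a contractible compact polyhedron that admits one.

We deduce that every self-map of a compact polyhedron is, up to homotopy equivalence, a positively expansive map of a compact polyhedron. In the other direction, we prove that no collapsible polyhedron of positive dimension admits such a map.
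\end{abstract}

\noindent\textbf{Mathematics Subject Classification 2020:} 37B05, 37B45, 57Q05

\section{Introduction}

A continuous map $g \colon X \to X$ of a compact metric space is \emph{positively expansive} if there is a $c > 0$ such that any two distinct points are carried more than $c$ apart by some iterate $g^k$ with $k \geq 0$. This property does not depend on the metric. Such a map is locally injective, but it is a homeomorphism only when $X$ is finite~\cite{CovenKeane}.

For open maps the possible spaces are very restricted. A positively expansive map of a closed connected manifold is conjugate to an expanding endomorphism of an infranilmanifold~\cite{CovenReddy, Gromov}. Hiraide extended this to open positively expansive maps of a class of spaces that includes all connected compact polyhedra~\cite{HiraideOpen}. Positively expansive maps need not be open, as Rosenholtz showed by an example on a graph~\cite{Rosenholtz}.

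For contractible spaces the known results are negative even without openness. A locally injective map from a continuum onto a tree-like continuum is a homeomorphism~\cite{Heath}, which excludes trees and dendrites; see also the nonexistence results of Curtis and Miklos~\cite{CurtisMiklos}. Hiraide excluded all compact connected manifolds with non-empty boundary, and so all balls~\cite{HiraideBoundary}. This leaves the problem of whether any contractible continuum, other than a point, admits a positively expansive map. We settle it:

\begin{theorem}
\label{thm:contractible}
For every $n \geq 5$ there is a contractible compact polyhedron of dimension $n$ that admits a surjective positively expansive map.
\end{theorem}

In fact, once openness is dropped, no homotopy-theoretic restriction survives.

\begin{theorem}
\label{thm:all}
Suppose that $P$ is a compact polyhedron and $\varphi \colon P \to P$ is continuous. There are a compact polyhedron $X$, a positively expansive map $f \colon X \to X$ and a homotopy equivalence $\pi \colon X \to P$ such that $\pi \circ f \simeq \varphi \circ \pi$.
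\end{theorem}

For example, every endomorphism of a finitely presented group is induced, up to conjugacy, by a positively expansive map of a compact polyhedron.

We prove Theorem~\ref{thm:contractible} in Section~\ref{sec:example} and use it to prove Theorem~\ref{thm:all} in Section~\ref{sec:other}. In Proposition~\ref{prop:collapse} we show that ``contractible'' cannot be strengthened to ``collapsible''.

The closest constructions that we know of are the expanding immersions of branched manifolds due to Williams~\cite{Williams} and to Farrell and Jones~\cite{FarrellJones}. Those maps are allowed to identify the sheets at a branch locus, which a positively expansive map cannot do. Most of our work goes into keeping such sheets apart. Expansivity then comes from the following observation.

\begin{lemma}
\label{lem:criterion}
Suppose that $g$ is a locally injective continuous self-map of a compact metric space. Suppose that $X_1, \ldots, X_r$ are disjoint compact subsets such that $g(X_i) \subseteq X_i$, each restriction $g|X_i$ is positively expansive, and every orbit enters some $X_i$. Then $g$ is positively expansive.
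\end{lemma}

\begin{proof}
Choose $c > 0$ smaller than the distances between the $X_i$ and smaller than their expansivity constants. By compactness we may also assume that $g$ identifies no two distinct points at distance at most $c$. If two orbits stay within $c$ of each other then they eventually lie in the same $X_i$, and so they eventually coincide. Working backwards, they coincide from the start.
\end{proof}

Two questions remain. We do not know whether Theorem~\ref{thm:contractible} holds for $n = 2$, $3$ or $4$. Nor do we know whether the map can be made topologically transitive.

\section{A contractible example}
\label{sec:example}

We first build an expanding map on a polyhedron $L$ that has the homology of a circle. Attaching a single disk makes $L$ contractible. We attach it where the map fails to be open, which leaves room to extend the map over the disk.

\subsection{A homology circle}

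Let $m = n - 1 \geq 4$ and fix distinct odd primes $p_1, q_1, \ldots, p_m, q_m$. For each $i$ we use:
\begin{itemize}
\item the complete bipartite graph $\Theta_i$, with edges of length one, on the vertices $a_j$ for $j \in \ZZ/p_i$ and $b_k$ for $k \in \ZZ/q_i$,
\item the automorphism $\sigma_i$ of $\Theta_i$ given by $a_j \mapsto a_{j+1}$ and $b_k \mapsto b_{k+1}$, and
\item the map $\psi_i \colon \Theta_i \to \Theta_i$ that fixes the vertices and sends the edge $a_j b_k$ at constant speed along the path $a_j, b_{k+1}, a_{j+1}, b_k$.
\end{itemize}
These paths do not backtrack, and $\psi_i$ permutes the germs of edges at each vertex. Hence $\psi_i$ multiplies small distances by three. It is also surjective and commutes with $\sigma_i$.

Let $\Theta$, $\sigma$ and $\psi$ be the products of the $\Theta_i$, the $\sigma_i$ and the $\psi_i$. Define
\[ L = (\Theta \times \RR) \big/ \big( (x, t) \sim (\sigma x, t + 1) \big). \]
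This is a compact polyhedron of dimension $n$. Put $\nu = 1 + \prod_i p_i q_i$, so that $\sigma^\nu = \sigma$. Then
\[ g[x, t] = [\psi x, \nu t] \]
is a well-defined surjection $L \to L$. In the product metric it multiplies small distances by at least three, so it is positively expansive.

\begin{lemma}
\label{lem:homology}
The projection $L \to \RR/\ZZ$ induces an isomorphism on integral homology.
\end{lemma}

\begin{proof}
The map $\sigma_i$ permutes the $p_i q_i$ edges of $\Theta_i$ cyclically. From the cellular chain complex, its characteristic polynomial on the free abelian group $H_1(\Theta_i)$ is the cyclotomic polynomial
\[ \frac{(s^{p_i q_i} - 1)(s - 1)}{(s^{p_i} - 1)(s^{q_i} - 1)} = \Phi_{p_i q_i}(s). \]
By the K\"unneth formula, the reduced homology of $\Theta$ is the direct sum of the groups $\bigotimes_{i \in J} H_1(\Theta_i)$ over the non-empty subsets $J \subseteq \{1, \ldots, m\}$. On such a summand every eigenvalue of $\sigma$ is a root of unity of order exactly $\ell = \prod_{i \in J} p_i q_i$. So the characteristic polynomial there is a power of $\Phi_\ell$. As $\ell$ has at least two prime factors, $\Phi_\ell(1) = 1$. Thus $\sigma_* - 1$ is an automorphism of the reduced homology of $\Theta$, and the lemma follows from the Wang sequence.
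\end{proof}

Let $x_i \in \Theta_i$ be the point of the edge $a_0 b_0$ at distance $1/3$ from $a_0$. Then $\psi_i$ sends $\sigma_i^j x_i$ to the vertex $b_{j+1}$. It sends a small neighbourhood of $\sigma_i^j x_i$ into the two edges $a_j b_{j+1}$ and $a_{j+1} b_{j+1}$.

\begin{definition}
The \emph{spare edge} of the point $\sigma_i^j x_i$ is the edge $a_{j+2} b_{j+1}$.
\end{definition}

Since $p_i \geq 3$, the image of a small neighbourhood of $\sigma_i^j x_i$ misses the interior of its spare edge. We now find a loop along which spare edges are always available. Let
\[ U_i = \RR \setminus \big( [(i-1)/m, \, i/m] + \ZZ \big). \]

\begin{lemma}
\label{lem:loop}
There is a piecewise linear path $y = (y_1, \ldots, y_m) \colon \RR \to \Theta$ with $y(t+1) = \sigma y(t)$ such that:
\begin{enumerate}
\item on $U_i$ the coordinate $y_i$ is locally constant, with values in the $\sigma_i$-orbit of $x_i$, and
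\item the loop $\gamma \colon \RR/\ZZ \to L$ given by $\gamma(t) = [y(t), t]$ normally generates $\pi_1(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_i$ be the mapping torus of $\sigma_i$, defined in the same way as $L$. It consists of an annulus attached to two circles by maps of degrees $q_i$ and $p_i$. So $\pi_1(L_i) = \langle \alpha, \beta \mid \alpha^{q_i} = \beta^{p_i} \rangle$ is the group of a torus knot. (The pair $(\Theta_i, \sigma_i)$ is the usual model for the fibre and monodromy of this knot~\cite[Section~9]{Milnor}.) The projection to $\RR/\ZZ$ induces the abelianisation.

A knot group is normally generated by a meridian, which we orient to have degree one. Every element of degree one, based at $[x_i, 0]$, is represented by a loop $t \mapsto [y_i(t), t]$ where $y_i \colon [0,1] \to \Theta_i$ is a piecewise linear path from $x_i$ to $\sigma_i x_i$. Choose such a path for the meridian and parametrise it to move only during $[(i-1)/m, i/m]$. Extend it to $\RR$ by $y_i(t+1) = \sigma_i y_i(t)$. This gives (1).

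Now $\pi_1(L)$ is the semidirect product of $\prod_i \pi_1(\Theta_i, x_i)$ with the infinite cyclic group generated by $\gamma$. Moreover $\gamma$ acts on the $i$th factor as the meridian of $L_i$ does. So the subgroup generated by this factor and $\gamma$ is a copy of $\pi_1(L_i)$ in which $\gamma$ is the meridian. Hence the normal closure of $\gamma$ contains every factor, which gives (2).
\end{proof}

The loop $\gamma$ is a section of $L \to \RR/\ZZ$ and so is embedded. Let $D$ be an equilateral triangle, identify $\partial D$ piecewise linearly with $\RR/\ZZ$, and set
\[ K = L \cup_\gamma D. \]
This is a compact polyhedron of dimension $n$. It is acyclic by Lemma~\ref{lem:homology} and simply connected by Lemma~\ref{lem:loop}. Hence $K$ is contractible.

\subsection{General position}

Although $L$ is not a manifold, surfaces in it can be put in general position. The second half of the proof below is the Baire category argument from the classical embedding theorem of dimension theory~\cite[Chapter~V]{HurewiczWallman}.

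\begin{lemma}
\label{lem:position}
Suppose that $Q$ is a compact polyhedron of dimension at most two and that $C \subseteq Q$ is a compact subpolyhedron. Suppose that $F \colon Q \to L$ is continuous and that $F|C$ is piecewise linear. Then there is a continuous map $F' \colon Q \to L$, equal to $F$ on $C$, such that $F'(u) \neq F'(v)$ whenever $u \neq v$ and $u \notin C$.
\end{lemma}

\begin{proof}
Let $Z \subset L$ be a compact subpolyhedron of dimension at most two. We first claim that any map into $L$ from a compact polyhedron of dimension at most two is a uniform limit of maps that miss $Z$.

Subdivide the product cell structure of $L$ to a triangulation of small mesh in which $Z$ is a subcomplex. Let $\tau$ be a $j$-simplex. Near an interior point of $\tau$, the space $L$ is the product of $\RR^{n-r}$ with $r$ cones on non-empty finite sets, for some $r$. The simplex $\tau$ lies in the factor $\RR^{n-r}$. So the link of $\tau$ is the join of a sphere of dimension $n - r - j - 1$ with $r$ finite sets. That is, it is a join of $n - j$ non-empty finite sets. If $j \leq 2$ then $n - j \geq 3$, so this link is simply connected.

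Let $W_j$ be the union of the dual cones of the simplices of dimension at least $j$. Then $W_0 = L$ and $W_3$ misses $Z$. Furthermore $W_j$ is obtained from $W_{j+1}$ by attaching the dual cones of the $j$-simplices along their bases. For $j \leq 2$ these bases are simply connected, so each pair (cone, base) is $2$-connected. Thus, after simplicial approximation, a map of a two-dimensional polyhedron into $W_j$ can be pushed into $W_{j+1}$ with each point moving inside a single cone. Doing this for $j = 0, 1, 2$ proves the claim.

Now let $\mathcal{F}$ be the complete metric space of maps $Q \to L$ that equal $F$ on $C$. Suppose that $S$ and $T$ are disjoint compact subsets of $Q$ with $S \cap C = \emptyset$. The maps in $\mathcal{F}$ under which $S$ and $T$ have disjoint images form an open set.

This set is also dense. Indeed, by relative piecewise linear approximation it suffices to approximate a piecewise linear map $F_0 \in \mathcal{F}$. Choose a compact polyhedral neighbourhood $V$ of $S$ that misses $T \cup C$. By the claim, $F_0|V$ has arbitrarily close approximations that miss $Z = F_0(Q)$. Close maps into a compact polyhedron are joined by a small homotopy. Damping this homotopy to zero near the frontier of $V$ gives the required element of $\mathcal{F}$.

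Countably many such products $S \times T$ cover the pairs $(u, v)$ with $u \neq v$ and $u \notin C$. So the lemma follows from Baire's theorem.
\end{proof}

\subsection{Extending over the disk}

Let $A = (\RR/\ZZ) \times [0, 1/2]$ be a piecewise linear collar of $\partial D$ in $D$, so that $(t, 0)$ is identified with $\gamma(t)$.

\begin{lemma}
\label{lem:collar}
The map $g$ extends to a locally injective map $L \cup A \to L$ that is piecewise linear on $A$.
\end{lemma}

\begin{proof}
As $m \geq 4$, the open sets $U_1$ and $U_3$ cover $\RR$. Choose piecewise linear functions $w_1, w_3 \colon \RR \to [0,1]$ of period one such that $w_1 + w_3 = 1$ and the closed support of $w_i$ lies in $U_i$.

Given $t \in \RR$ and $r \in [0, 1/2]$, start from the point $\psi y(t)$. For each $i \in \{1, 3\}$ with $w_i(t) > 0$, move the $i$th coordinate a distance $\min(r, w_i(t))$ along the spare edge of $y_i(t)$. Call the resulting point $\eta(t, r) \in \Theta$. Then $\eta$ is piecewise linear and $\eta(t + 1, r) = \sigma \eta(t, r)$. Thus
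\[ g(t, r) = [\eta(t, r), \nu t] \]
is well defined on $A$, and it agrees with $g \circ \gamma$ when $r = 0$.

The point $g(t, r)$ determines $t$ locally. It then determines $r$, which is the larger of the two distances moved, because $\max(w_1, w_3) \geq 1/2$. So $g|A$ is locally injective.

It remains to compare points of $L$ with points of $A \setminus L$ near a point $\gamma(t_0)$. Suppose that $t$ is close to $t_0$ and $r > 0$. Choose $i$ with $w_i(t) > 0$. If $t$ is close enough to $t_0$ then $t_0$ lies in the support of $w_i$ and $y_i(t) = y_i(t_0)$. So the $i$th coordinate of $\eta(t, r)$ lies in the interior of the spare edge of $y_i(t_0)$. Hence $g(t, r)$ is not the image of any point of $L$ near $\gamma(t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contractible}]
We extend the map of Lemma~\ref{lem:collar} to $K$. By Lemma~\ref{lem:loop}, the loop $t \mapsto g(t, 1/2)$ is freely homotopic in $L$ to a product of $k$ conjugates of $\gamma^{\pm 1}$, for some $k$. This loop has degree $\nu$ over $\RR/\ZZ$, so $k \geq 1$.

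Choose disjoint equilateral triangles $D_1, \ldots, D_k$ in $D \setminus A$. Choose similarities $h_j \colon D_j \to D$ that preserve or reverse orientation according to the exponents in this product. Put
\[ Q = D \setminus \bigcup_j \interior D_j \quad \textrm{and} \quad C = A \cup \bigcup_j \partial D_j. \]
The product decomposition gives a map $F \colon Q \to L$ that equals $g$ on $A$ and $\gamma \circ h_j$ on $\partial D_j$. Let $F'$ be the map provided by Lemma~\ref{lem:position}. Since $F|C$ is locally injective, so is $F'$. Define $g$ to be $F'$ on $Q$ and $h_j$ on $D_j$. This gives a continuous surjection $g \colon K \to K$.

The set $L \cup A$ is a neighbourhood of $L$ in $K$, so $g$ is locally injective at every point of $L$. It is locally injective at the other points because $F'$ is locally injective and takes values in $L$, while each $\interior D_j$ is mapped injectively into $K \setminus L$.

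Let $\Omega$ be the set of points whose forward orbits stay in $\bigcup_j D_j$. This set is compact, forward invariant and disjoint from $L$. Any two sufficiently close points of $\Omega$ lie in the same $D_j$, where $g$ is a similarity of ratio greater than one. So $g|\Omega$ is positively expansive. Every orbit outside $\Omega$ enters $L$. Applying Lemma~\ref{lem:criterion} to $L$ and $\Omega$ shows that $g$ is positively expansive.
\end{proof}

\section{Other homotopy classes}
\label{sec:other}

In this section we prove Theorem~\ref{thm:all}. An arbitrary map $\varphi$ may have to crush parts of a simplex into a lower skeleton. We thicken the skeleta by copies of $K$ and store the lost information in the extra coordinates. The following arc provides the space for this.

\begin{lemma}
\label{lem:arc}
There are a point $z \in K$, a neighbourhood $U$ of $z$ and an embedding $\lambda \colon [0,1] \to K$ such that $\lambda(0) = g(z)$, $\lambda(1) = z$ and $g(U) \cap \lambda((0,1]) = \emptyset$.
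\end{lemma}

\begin{proof}
Choose $z = [x, 0] \in L$, not on $\gamma$, such that the first coordinate of $x$ is $x_1$. The first coordinate of $\psi x$ is a vertex and $x_1$ is not, so $g(z) \neq z$. Moving that coordinate along the spare edge of $x_1$ gives an arc starting at $g(z)$. For a small neighbourhood $U$ of $z$, this arc meets $g(U)$ only at $g(z)$. As $L \setminus \{g(z)\}$ is path connected, an initial piece of the arc extends to an embedded arc that ends at $z$. Shrink $U$ until $g(U)$ misses the added piece.
\end{proof}

\subsection{A normal form}

Fix a triangulation of $P$ and give each simplex the metric of a regular Euclidean simplex with unit edges. Let $d = \dim P$ and let $P^i$ be the $i$-skeleton, with $P^{-1} = \emptyset$. Given $\varphi$, we write
\[ N_i = \overline{\varphi^{-1}(P \setminus P^i)} \quad \textrm{and} \quad E_i = P^i \cap N_{i-1}. \]
The next lemma is a simplicial version of the fitting procedure of Shub and Sullivan~\cite{ShubSullivan}.

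\begin{lemma}
\label{lem:fitted}
After a homotopy of $\varphi$, the following hold for $0 \leq i \leq d$.
\begin{enumerate}
\item The sets $N_i$ and $P^i$ are disjoint. In particular $\varphi(P^i) \subseteq P^i$.
\item The set $E_i$ is a finite disjoint union of linear $i$-simplices. The map $\varphi$ sends each of these affinely onto an $i$-simplex of $P$, multiplying Euclidean distances by at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s \colon P' \to P$ be a simplicial approximation to $\varphi$. Take the subdivision $P'$ so fine that $s$ at least doubles distances on every simplex where it is injective. Write $x_v$ for the barycentric coordinates of $x$ in $P'$ and fix $0 < \epsilon < 1/(d+1)$. Define $\rho \colon P \to P$ by
\[ \rho(x)_v = \frac{\max(x_v - \epsilon, 0)}{\sum_w \max(x_w - \epsilon, 0)}. \]
This preserves each simplex of $P'$ and so is homotopic to the identity. Replace $\varphi$ by $s \circ \rho$.

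Now $\varphi(x) \notin P^i$ exactly when there are $i + 2$ vertices $v$, with distinct images under $s$, for which $x_v > \epsilon$. So a point of $N_i$ has $i + 2$ such vertices with $x_v \geq \epsilon$. A point of $P^i$ has at most $i + 1$ non-zero coordinates, which proves (1).

The same description shows that $E_i$ is the union of the sets
\[ \{ x \in \tau : x_v \geq \epsilon \textrm{ for every vertex } v \textrm{ of } \tau \}, \]
where $\tau$ runs over the $i$-simplices of $P'$ that lie in $P^i$ and on which $s$ is injective. These sets are disjoint, and $\rho$ maps each onto its simplex $\tau$ by a homothety of ratio at least one. This proves (2).
\end{proof}

\subsection{Thickening the skeleta}

Assume that $\varphi$ is as in Lemma~\ref{lem:fitted}. Fix an embedding $(\iota_1, \ldots, \iota_{M-1})$ of $P$ into $[0,1]^{M-1}$, for some $M$. For $0 \leq i < d$ choose a continuous function $u_i \colon P \to [0,1]$ with $u_i^{-1}(0) = P^i$ and $u_i^{-1}(1) = N_i$. Define $e_i \colon P \to [0,1]^M$ by
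\[ e_i = \big( u_i, \; u_i + u_i(1 - u_i)\iota_1, \; \ldots, \; u_i + u_i(1 - u_i)\iota_{M-1} \big). \]
Then $e_i^{-1}(0, \ldots, 0) = P^i$ and $e_i^{-1}(1, \ldots, 1) = N_i$. Every other fibre of $e_i$ has at most one point.

Let $B = K^M$ and $\zz = (z, \ldots, z) \in B$. Let $G \colon B \to B$ and $\Lambda \colon [0,1]^M \to B$ be the $M$-fold products of $g$ and $\lambda$. Thus $B$ is contractible, $G$ is positively expansive and $\Lambda$ is an embedding.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Define
\[ X = \{ (x, \xi_0, \ldots, \xi_{d-1}) \in P \times B^d : \xi_i = \zz \textrm{ whenever } x \notin P^i \}. \]
This is the union of the sets $P^i \times \{\zz\}^i \times B^{d-i}$, so it is a compact polyhedron. A contraction of $B$ that fixes $\zz$ gives a deformation retraction of $X$ onto $P \times \{\zz\}^d$. Hence the projection $\pi \colon X \to P$ is a homotopy equivalence.

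Define $f(x, \xi_0, \ldots, \xi_{d-1}) = (\varphi(x), \xi_0', \ldots, \xi_{d-1}')$, where
\[ \xi_i' = \begin{cases} G(\xi_i) & \textrm{if } x \in P^i, \\ \Lambda(e_i(x)) & \textrm{if } \xi_i = \zz. \end{cases} \]
The two cases are closed sets that cover $X$. On their overlap both formulae give $G(\zz)$, so $f$ is continuous. If $\varphi(x) \notin P^i$ then $x \in N_i$ and $\xi_i = \zz$, so $\xi_i' = \Lambda(1, \ldots, 1) = \zz$. Thus $f$ maps $X$ to itself, and $\pi \circ f = \varphi \circ \pi$.

We next show that $f$ is locally injective. Suppose that $(x, \xi)$ and $(y, \zeta)$ are sufficiently close and have the same image.

First, $x$ and $y$ lie in the same skeleta. For suppose that $x \in P^i$ and $y \notin P^i$. Then $\zeta_i = \zz$, so $\xi_i \in U^M$ by closeness. Also $G(\xi_i) = \Lambda(e_i(y))$, and some coordinate of $e_i(y)$ is positive. This contradicts Lemma~\ref{lem:arc}.

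Second, $x = y$. Let $i$ be least such that $x, y \in P^i$. If $i = 0$ then $x$ and $y$ are nearby vertices and so are equal. If $i > 0$ then $\Lambda(e_{i-1}(x)) = \Lambda(e_{i-1}(y))$. Hence either $x = y$, or both points lie in $N_{i-1}$ and so in $E_i$. In the latter case closeness puts them in the same simplex of $E_i$. The map $\varphi$ is injective there, so again $x = y$.

Third, $\xi = \zeta$. For $j < i$ we have $\xi_j = \zz = \zeta_j$. For $j \geq i$ we have $G(\xi_j) = G(\zeta_j)$, and $G$ is locally injective. This proves that $f$ is locally injective.

Finally, let $\Omega_i$ be the set of points of $P$ whose forward $\varphi$-orbits stay in $E_i$, and let $X_i = \pi^{-1}(\Omega_i)$. The sets $X_i$ are compact and forward invariant. They are disjoint because $E_i \subseteq P^i \setminus P^{i-1}$. Along a $\varphi$-orbit the index of the least skeleton containing the point cannot increase, so it is eventually constant. Hence every $f$-orbit enters some $X_i$.

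Two orbits in $\Omega_i$ that stay sufficiently close lie in the same simplex of $E_i$ at every step. Their Euclidean distance then at least doubles at every step, so they coincide. Thus $\varphi|\Omega_i$ is positively expansive. On
\[ X_i = \Omega_i \times \{\zz\}^i \times B^{d-i} \]
the map $f$ is the product of $\varphi|\Omega_i$ with $d - i$ copies of $G$, so it is positively expansive too. The theorem now follows from Lemma~\ref{lem:criterion}.
\end{proof}

\section{Obstructions}
\label{sec:obstructions}

By Theorem~\ref{thm:all}, any obstruction to the existence of a positively expansive map on a polyhedron must depend on more than its homotopy type. In this section we give such an obstruction.

\begin{proposition}
\label{prop:collapse}
Suppose that $Y$ is a finite simplicial complex of dimension $n \geq 1$ that collapses to a subcomplex of smaller dimension. Then $Y$ admits no positively expansive map.
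\end{proposition}

This applies to every collapsible polyhedron of positive dimension. It also recovers the piecewise linear case of Hiraide's theorem on manifolds with boundary~\cite{HiraideBoundary}. For the proof we use an adapted metric.

\begin{fact}[Reddy~\cite{Reddy}]
\label{fact:metric}
If $g$ is a positively expansive map of a compact metrisable space then there are a compatible metric and constants $\delta > 0$ and $\mu > 1$ such that $g$ multiplies every distance of size at most $\delta$ by at least $\mu$.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
Suppose that $g \colon Y \to Y$ is positively expansive, and use the metric of Fact~\ref{fact:metric}. If $\diam g(S) \leq \delta$ then no two points of $S$ have distance in $(\delta/\mu, \delta]$. If $S$ is also connected then $\diam S \leq \delta/\mu$. By induction, for connected sets $S$,
\begin{equation}
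\label{eq:small}
\diam g^k(S) \leq \delta \quad \Longrightarrow \quad \diam S \leq \delta \mu^{-k}.
\end{equation}
By uniform continuity there is an $R$ such that every straight segment in a simplex of $Y$ is a union of $R$ subsegments of diameter at most $\delta$. Put $\epsilon_k = R \delta \mu^{-k}$.

List the $n$-simplices $\Delta_1, \ldots, \Delta_r$ of $Y$ in the order in which the collapse removes them. Let $\tau_i$ be the $(n-1)$-face through which $\Delta_i$ is removed. Any other $n$-simplex that contains $\tau_i$ has index less than $i$.

Let $V$ be the interior of some $n$-simplex and let $h = g^k|V$, which is locally injective. Suppose that $x \in V$ has distance more than $2\epsilon_k$ from $\partial V$ and that $h(x) \in \interior \Delta_i$. We claim that some point within $2\epsilon_k$ of $x$ is sent by $h$ into $\interior \Delta_j$ for some $j < i$.

By invariance of domain, $h$ is a local homeomorphism on $h^{-1}(\interior \Delta_i)$. Consider the straight segment from $h(x)$ to the barycentre of $\tau_i$, and lift it starting at $x$. By~\eqref{eq:small} every partial lift has diameter at most $\epsilon_k$, so it stays in a fixed compact subset of $V$. The lift therefore continues over the whole half-open segment. It accumulates at a point $x'$, within $\epsilon_k$ of $x$, whose image is the barycentre of $\tau_i$.

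By invariance of domain again, $h$ cannot send a neighbourhood of $x'$ into $\Delta_i$. So points arbitrarily near $x'$ are sent into the interiors of other $n$-simplices that contain $\tau_i$. This proves the claim.

An open subset of $\RR^n$ does not inject continuously into the $(n-1)$-skeleton of $Y$. So, for every $k$, there are points arbitrarily near the barycentre of $V$ that $h$ sends into the interior of an $n$-simplex. If $k$ is large then we can apply the claim $r$ times in succession, starting from such a point. This gives a strictly decreasing sequence of $r + 1$ indices in $\{1, \ldots, r\}$, which is impossible.
\end{proof}

\end{document}
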